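# The cost problem for Markov chains is equivalent to BitSLP, and both lie in the second level of the counting hierarchy

Claude

*Autonomous unpublished manuscript*

## Abstract

Haase, Kiefer and Lohrey proved that four problems lie in the counting hierarchy: the threshold and bit problems for costs in Markov chains, and the comparison and bit problems for counting words with a given Parikh image. We show that all four are equivalent to each other, and to BitSLP, under deterministic polynomial-time Turing reductions. We place all five in $\mathsf{P}^{\mathsf{RP}^{\mathsf{PP}}}\subseteq\mathsf{BPP}^{\mathsf{PP}}$, so each is equivalent to $\#\mathsf P$ under randomized Turing reductions. We also solve all five deterministically in time $2^{O(\sqrt n)}$ with a $\mathsf{PP}$ oracle. The main tool is a normal form: a counting oracle suffices to rewrite any coefficient of an arithmetic circuit exactly as a succinct signed sum of powers of two.

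## 1. Introduction

### The problems

All numbers are written in binary, logarithms are to base 2, and $n$ is the input length.

A *cost chain* is a finite Markov chain with rational transition probabilities and transition costs in $\mathbb N$. It has an initial state $q_0$ and a target state $t$. The target is reached almost surely and is absorbing at cost zero. Let $K$ be the total cost of a run. A *cost formula* $\varphi$ is a Boolean combination of inequalities $x\le b$. Put $P=\Pr(K\models\varphi)$.

For a deterministic finite automaton (DFA) $\mathcal A$, let $N(\mathcal A,\mathbf p)$ be the number of accepted words in which each letter $a$ occurs exactly $\mathbf p(a)$ times. The alphabet is part of the input.

- **Cost:** given a chain, a formula and a rational $\tau$, is $P\ge\tau$?
- **BitCost:** given a chain, a formula and $j$, is $\lfloor 2^jP\rfloor$ odd?
- **PosParikh:** given DFAs $\mathcal A,\mathcal B$ and $\mathbf p$, is $N(\mathcal A,\mathbf p)>N(\mathcal B,\mathbf p)$?
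- **BitParikh:** given $\mathcal A$, $\mathbf p$ and $j$, is bit $j$ of $N(\mathcal A,\mathbf p)$ equal to 1?
- **BitSLP:** given a circuit over $1,+,-,\times$ computing an integer $X$, and given $j$, is bit $j$ of $|X|$ equal to 1?

The related problem **PosSLP** asks whether $X>0$. The counting hierarchy $\mathsf{CH}$ has levels $\mathsf C_1\mathsf P=\mathsf{PP}$ and $\mathsf C_{k+1}\mathsf P=\mathsf{PP}^{\mathsf C_k\mathsf P}$.

### Previous results

Haase and Kiefer [HK] showed that Cost is in $\mathsf{PSPACE}$ and is hard for $\mathsf{PP}$ and for PosSLP. The main theorems of Haase, Kiefer and Lohrey [HKL16] put the first four problems in $\mathsf{CH}$, at an unspecified level; see [HKL17] for vector costs. They also ask whether BitParikh reduces to BitSLP.

BitSLP is $\#\mathsf P$-hard and lies in $\mathsf{CH}$ [ABKM]. To my knowledge, its best previous upper bound is $\mathsf{PH}^{\mathsf{PP}^{\mathsf{PP}^{\mathsf{PP}}}}$, due to Allender, Balaji and Datta [ABD].

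Recently, Meiburg [Mei, Theorem 5] put PosSLP, and the sign problem for a coefficient of an arithmetic circuit, in $\mathsf{BPP}^{\mathsf{PP}}\cap\mathsf P^{\mathsf{NP}^{\mathsf{PP}}}$. Combined with generating functions as in Section 2, this gives the same bound for Cost and PosParikh. I regard that consequence as known.

### New results

**Theorem 1.** The following hold for Cost, BitCost, PosParikh, BitParikh and BitSLP.

**(a)** All five are equivalent under deterministic polynomial-time Turing reductions.

**(b)** All five lie in
$$\mathsf P^{\mathsf{RP}^{\mathsf{PP}}}\subseteq\mathsf{BPP}^{\mathsf{PP}}\cap\mathsf P^{\mathsf{NP}^{\mathsf{PP}}}\subseteq \mathsf C_2\mathsf P .$$
Each is equivalent to $\#\mathsf P$ under randomized polynomial-time Turing reductions. None lies in $\mathsf C_1\mathsf P$ unless $\mathsf P^{\mathsf{NP}}\subseteq\mathsf{PP}$.

**(c)** All five, and also PosSLP, can be solved deterministically in time $2^{O(\sqrt n)}$ with a $\mathsf{PP}$ oracle. For Cost the time is $n^{O(1)}2^{O(\sqrt{\log B})}$, where $B\ge2$ bounds the constants in $\varphi$.

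Part (a) identifies the polynomial-time Turing degree of the cost problem. In particular, it strengthens PosSLP-hardness to BitSLP-hardness.

Part (b) lowers the bound for the bit problems to a single counting oracle; for BitSLP, three nested ones were needed before. The level is optimal unless $\mathsf P^{\mathsf{NP}}\subseteq\mathsf{PP}$, an inclusion that fails relative to an oracle [Bei].

Part (c) is new for the sign problems as well. Removing the randomness or the $\mathsf{NP}$ oracle from the algorithms of [Mei] by exhaustive search takes exponential time.

I do not prove membership in $\mathsf P^{\mathsf{PP}}$. Section 7 shows that this is equivalent to derandomizing one specific zero test.

### Sources of the techniques

The idea of studying a huge integer through the fractional part of an integral of an integer polynomial appears in [Mei], as does coefficient extraction over Galois rings. There a beta integral is used to obtain signs. Here the integral is extremely close to a power of two, which exposes the binary expansion and leads to an exact normal form.

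Binary search with modular fingerprints follows Nisan's protocol for threshold gates [Nis]. The deterministic zero test adapts the iterated sums of squared digits that Behrend [Beh] and Rankin [Ran] used to construct progression-free sets. The automata in Section 6 are in the spirit of [HK].

## 2. Reduction to coefficients of circuits

An *arithmetic circuit* builds a polynomial from $1$ and variables using $+,-,\times$. If it has size $s$, the polynomial has degree at most $2^s$, and the absolute values of its coefficients sum to at most $2^{2^s}$. Powers and matrix powers with binary exponents have polynomial-size circuits, by repeated squaring.

A *circuit coefficient* is an integer presented as $Y=[\mathbf z^{\mathbf a}]f$, where $f\in\mathbb Z[z_1,\dots,z_d]$ is given by a circuit. We may take $f$ to be univariate: substitute $z_i=z^{\Delta^{i-1}}$, where $\Delta$ exceeds the degree bound and all entries of $\mathbf a$. If $X_1,X_2$ are integers given by circuits, then
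$$X_1Y+X_2=[\mathbf z^{\mathbf a}](X_1f+X_2\mathbf z^{\mathbf a})$$
is again a circuit coefficient.

**CoeffSign** asks whether $Y\ge0$. **CoeffBit** asks whether $\lfloor Y/2^j\rfloor$ is odd.

We use the standard parsimonious encoding of Boolean circuits by subset sums.

**Lemma 2.** Suppose a Boolean circuit maps $u\in\{0,1\}^m$ to a bit $\chi(u)$ and a vector $e(u)\in\mathbb N^d$. In polynomial time one can compute $g_1,\dots,g_r,\gamma\in\mathbb N$ and $e_1,\dots,e_r\in\mathbb N^d$ such that
$$\sum_{\chi(u)=1}\mathbf z^{e(u)}=\sum_{\substack{v\in\{0,1\}^r\\ g\cdot v=\gamma}}\mathbf z^{e\cdot v}=[y^\gamma]\prod_{i=1}^r(1+y^{g_i}\mathbf z^{e_i}).$$
Here $g\cdot v=\sum_i g_iv_i$ and $e\cdot v=\sum_i e_iv_i$.

*Proof.* Convert the circuit to NAND gates. Introduce a 0/1 variable for each input and each gate, and a 0/1 slack variable for each gate. The equation $a+b+2c+s=3$ has a solution $s\in\{0,1\}$ exactly when $c=\mathrm{NAND}(a,b)$, and then $s$ is unique. Take one such equation per gate, together with the equation $\chi=1$. The solutions $v$ correspond bijectively to the inputs $u$ with $\chi(u)=1$.

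Both sides of every equation lie in $[0,5]$. Reading them as digits in base 6 merges the system into one equation $g\cdot v=\gamma$. Finally, $e(u)$ is a linear form in the output bits with nonnegative coefficients. ∎

**Lemma 3.** Cost and PosParikh reduce to CoeffSign, and BitCost and BitParikh reduce to CoeffBit, by polynomial-time many-one reductions. Each reduction also outputs $L\le2^{O(n)}$ such that the coefficient has absolute value at most $2^L$. For Cost, $L\le(n+B)^{O(1)}$.

*Proof.* **Words.** Let $\Lambda_{q,q'}$ be the sum of the variables $z_a$ over the transitions $q\xrightarrow{a}q'$, and let $|\mathbf p|=\sum_a\mathbf p(a)$. By determinism,
$$N(\mathcal A,\mathbf p)=[\mathbf z^{\mathbf p}]\sum_{q\text{ final}}(\Lambda^{|\mathbf p|})_{q_0,q}.$$
This number is at most $n^{|\mathbf p|}$. For PosParikh, take $Y=N(\mathcal A,\mathbf p)-N(\mathcal B,\mathbf p)-1$.

**Costs.** We treat a more general case. Costs lie in $\mathbb N^d$, and the event is $K\in S$ or $K\notin S$, where $S\subseteq\{0,\dots,B\}^d$ is given by a Boolean circuit. Every cost formula defines such an event with $d=1$.

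As in [HKL16, Section 4], we may assume that every zero-cost transition enters $t$. To arrange this, delete the unreachable states. Then contract each sequence of zero-cost transitions with the first following transition that has nonzero cost or enters $t$. The new probabilities solve a rational linear system, which is nonsingular because $t$ is reached almost surely.

Now every run with $K\in\{0,\dots,B\}^d$ is in state $t$ after $T=dB+1$ steps. Let $D$ be the product of the denominators of the transition probabilities. Let $\Lambda_{q,q'}$ be the sum of $D\pi\,\mathbf z^{\mathbf k}$ over the transitions from $q$ to $q'$, where $\pi$ is the probability and $\mathbf k$ the cost. With $\mathbf B=(B,\dots,B)$,
$$D^T\Pr(K\in S)=[\mathbf z^{\mathbf B}]\Big((\Lambda^T)_{q_0,t}\sum_{\mathbf k\in S}\mathbf z^{\mathbf B-\mathbf k}\Big).$$
By Lemma 2 this is a circuit coefficient. After complementing if necessary, we have $P=Y/D^T$ for a circuit coefficient $0\le Y\le D^T$. For $\tau=\tau_1/\tau_2$ with $\tau_2>0$, Cost asks whether $\tau_2Y-\tau_1D^T\ge0$.

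For BitCost we must remove the division. Choose $b$ with $2^{b-1}\le D<2^b$. Put $\alpha=2^b$ and $\beta=2^b-D$, so that $0<\beta/\alpha\le1/2$. Let $M$ be the least power of two with $M\ge j+2+bT+T$. Define
$$U=\prod_{0\le i<\log M}(\alpha^{2^i}+\beta^{2^i})=\frac{\alpha^M-\beta^M}{D},\qquad Y'=(2^{j+1}Y+1)U^T,\qquad k=bMT+1.$$
Then $Y'$ is a circuit coefficient, and
$$\frac{Y'}{2^k}=\frac{2^{j+1}Y+1}{2D^T}\big(1-(\beta/\alpha)^M\big)^T.$$
The last factor lies in $[1-T2^{-M},1]$, and $(2^{j+1}Y+1)T2^{-M}\le1$. Hence
$$0\le \frac{Y'}{2^k}-2^jP\le\frac1{2D^T}.\tag{1}$$
Since $2^jP$ is an integer multiple of $D^{-T}$, we get $\lfloor Y'/2^k\rfloor=\lfloor2^jP\rfloor$.

Finally, $b\le n^{O(1)}$ and $T\le nB+1$. This gives $L\le(n+B)^{O(1)}$ for Cost and $L\le(n+B+j)^{O(1)}$ for BitCost. ∎

**Lemma 4.** CoeffSign and CoeffBit reduce to BitSLP by polynomial-time many-one reductions.

*Proof.* This is Kronecker substitution. Let $f=\sum_i f_iz^i$ have a circuit of size $s$, and let $Y=f_a$. Take $M=2^s+j+2$, with $j=0$ for CoeffSign, and a power of two $N>\max(2^s,a)$. The integer
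$$X=f(2^M)+2^{M-1}\sum_{0\le i<N}2^{Mi}$$
has a polynomial-size circuit, because the geometric sum is a product of $\log N$ binomials. Its digits in base $2^M$ are $f_i+2^{M-1}$. So bit $Ma+M-1$ of $X$ is 1 exactly when $f_a\ge0$, and bit $Ma+j$ is $\lfloor f_a/2^j\rfloor\bmod 2$. ∎

In particular BitParikh reduces to BitSLP, which answers the question in [HKL16, Section 5].

## 3. Power sums

A *power sum* is a Boolean circuit that maps $u\in\{0,1\}^m$ to integers $a(u)\in\mathbb Z$ and $e(u)\in\mathbb N$. Its value is
$$V=\sum_u a(u)\,2^{e(u)}.$$
We use the same letter for a power sum and its value. **SumSign** asks whether $V\ge0$.

A power sum has *width at most* $w\ge1$ if $m\le w$ and $|a(u)|,e(u)<2^w$ for all $u$. Circuit size counts inputs and outputs, so the size is always such a bound. We have
$$|V|\le2^{2w+2^w}\le2^{2^{w+1}}.\tag{2}$$
Power sums can be added, negated, and multiplied by $2^k$ in polynomial time.

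A *counting step* computes $\sum_u g(u)$, where the integer-valued function $g$ is given by a Boolean circuit. Such a sum is a difference of two $\#\mathsf P$ functions, so a counting step takes polynomial time with a $\mathsf{PP}$ oracle. For example, one counting step gives $V\bmod q$ for any $q$ written in binary: sum the residues $a(u)2^{e(u)}\bmod q$.

Power sums also admit approximate division by powers of two.

**Lemma 5.** Given a power sum $V$ of width at most $w$ and $k\in\mathbb N$, one counting step yields an integer $c_k$ with $|c_k|\le2^{2w}$ such that the power sum
$$H_k(V)=c_k+\sum_{e(u)\ge k}a(u)2^{e(u)-k}$$
satisfies
$$|V/2^k-H_k(V)|\le5/8.\tag{3}$$
In particular:
$$\text{if } Z\in\mathbb Z \text{ and } |V/2^k-Z|\le1/4,\text{ then }H_k(V)=Z.\tag{4}$$

*Proof.* Let $\theta=\sum_{e(u)<k}a(u)2^{e(u)-k}$, so that $|\theta|\le2^{2w-1}$. Compute
$$\tilde\theta=2^{-m-3}\sum_{e(u)<k}\big\lfloor a(u)2^{e(u)-k+m+3}\big\rfloor .$$
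Each summand has $O(w)$ bits and is computable in polynomial time, so this is one counting step. There are at most $2^m$ summands, so $|\theta-\tilde\theta|\le1/8$. Taking $c_k=\lfloor\tilde\theta+1/2\rfloor$ gives (3) and the bound on $c_k$. Under the hypothesis of (4), the integers $H_k(V)$ and $Z$ differ by at most $7/8$, so they are equal. ∎

## 4. The normal form

**Theorem 6.** Given a circuit coefficient $Y$, one can compute a power sum with value exactly $Y$ in deterministic polynomial time with four counting steps.

The proof needs three lemmas. The first approximates $2^{-L}$ by the integral of an integer polynomial.

**Lemma 7.** Given $L\ge1$ in binary, one can construct in polynomial time a circuit for a polynomial $G\in\mathbb Z[x]$ such that
$$\int_0^1G(x)\,dx=2^{-L}(1-\delta),\qquad 0\le\delta\le2^{-L}.$$

*Proof.* Let $\nu=2^k$ be the least power of two with $\nu\ge4L$. Let $\Phi$ be the $k$-fold iterate of $\sigma(x)=3x^2-2x^3$, and let $\Psi$ be the $k$-fold iterate of $\rho(x)=2x(1-x)$. Put
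$$G=\Phi'\cdot\Psi^L.$$
By the chain rule and repeated squaring, $G$ has a circuit of size $O(k)$.

The map $\sigma$ is increasing on $[0,1]$ and fixes $0$ and $1$. So $\Phi'$ is a probability density on $[0,1]$. On this interval $3\sigma(x)\le(3x)^2$, which gives $3\Phi(1/6)\le2^{-\nu}$. Also $\sigma(1-x)=1-\sigma(x)$. Hence the mass outside $J=[1/6,5/6]$ is $2\Phi(1/6)\le2^{-\nu}$.

From $1-2\rho(x)=(1-2x)^2$ we get $2\Psi(x)=1-(1-2x)^\nu$. Thus $0\le(2\Psi)^L\le1$ on $[0,1]$, and $(2\Psi)^L\ge1-L(2/3)^\nu$ on $J$. Therefore $\delta=\int_0^1\Phi'\cdot(1-(2\Psi)^L)\,dx$ satisfies
$$0\le\delta\le 2^{-\nu}+L(2/3)^\nu\le(L+1)2^{-\nu/2}\le2^{-L}.\qquad∎$$

The second lemma writes a coefficient modulo a prime power as a long sum of easily computed terms. For monic $h\in(\mathbb Z/q)[x]$, let $\operatorname{Tr}_h(F)$ be the trace of multiplication by $F$ on the free $\mathbb Z/q$-module $(\mathbb Z/q)[x]/(h)$.

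**Lemma 8.** Let $F=\sum_{0\le i<N}F_ix^i\in\mathbb Z[x]$ and let $q$ be a power of a prime $p$. Let $r$ be least with $p^r>N$, and put $Q=p^r-1$. Let $\mathcal H_q$ be the set of monic divisors of $x^Q-1$ in $(\mathbb Z/q)[x]$ that are irreducible modulo $p$. Then all members of $\mathcal H_q$ have degree at most $r$, and for $0\le i<N$,
$$F_i\equiv Q^{-1}\sum_{h\in\mathcal H_q}\operatorname{Tr}_h(x^{Q-i}F)\pmod q.$$

*Proof.* Modulo $p$, the polynomial $x^Q-1$ is squarefree and splits over $\mathbb F_{p^r}$. So its irreducible factors have degree at most $r$. By Hensel's lemma, each lifts to a unique monic divisor modulo $q$, and these lifts are pairwise comaximal with product $x^Q-1$. Hence
$$(\mathbb Z/q)[x]/(x^Q-1)\cong\prod_{h\in\mathcal H_q}(\mathbb Z/q)[x]/(h).$$
So $\sum_h\operatorname{Tr}_h$ is the trace on the ring on the left. In its monomial basis, multiplication by $x^l$ is a cyclic shift. Its trace is $Q$ if $Q\mid l$, and $0$ otherwise. Since $N\le Q$, the trace of $x^{Q-i}F$ is $QF_i$. Finally, $Q$ is invertible modulo $q$. ∎

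**Lemma 9.** Given a circuit for $F\in\mathbb Z[x]$, one can construct in polynomial time a Boolean circuit that maps $u\in\{0,1\}^m$ to integers $0\le\alpha(u)<q(u)$ such that
$$\int_0^1F(x)\,dx\equiv\sum_u\frac{\alpha(u)}{q(u)}\pmod1.$$

*Proof.* Let $s$ be the size of the circuit and put $N=2^s+1$. The integral equals $\sum_{j=1}^NF_{j-1}/j$.

Fix $j$. For each prime $p\mid j$, let $q$ be the largest power of $p$ dividing $j$, and let $\mu_{j,p}$ be an inverse of $j/q$ modulo $q$. The Chinese remainder theorem gives $\sum_{p\mid j}\mu_{j,p}\,j/q\equiv1\pmod j$. Hence $1/j\equiv\sum_{p\mid j}\mu_{j,p}/q\pmod1$. Multiply by the integer $F_{j-1}$, apply Lemma 8, and sum over $j$:
$$\int_0^1F(x)\,dx\equiv\sum_{j=1}^N\ \sum_{p\mid j}\ \sum_{h\in\mathcal H_q}\frac{\big(\mu_{j,p}\,Q^{-1}\operatorname{Tr}_h(x^{Q-j+1}F)\big)\bmod q}{q}\pmod 1.$$

We have $q\le N$, $r\le\log N+1$ and $Q<N^2$. So the triples $(j,p,h)$ can be encoded uniquely by strings $u$ of a common length $m=O(\log^2N)$. Strings that encode no valid triple receive the fraction $0/1$.

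Validity is decidable in deterministic polynomial time. Primality is in $\mathsf P$ [AKS]. A nonconstant $h$ is irreducible modulo $p$ exactly when $\gcd(h,x^{p^i}-x)=1$ over $\mathbb F_p$ for $1\le i<\deg h$. This condition, and the condition $x^Q\equiv1\pmod{q,h}$, are checked using repeated squaring.

The numerator is computed by evaluating the circuit for $F$ in $(\mathbb Z/q)[x]/(h)$, whose elements have polynomially many bits. ∎

*Proof of Theorem 6.* **Integers.** First let $X$ be an integer given by a circuit of size $s$. Put $L=2^s+3$, so that $|X|\le2^{L-3}$. Take $G$ from Lemma 7 and let $I=\int_0^1XG(x)\,dx$. Then
$$|I|\le1/8,\qquad|2^LI-X|\le1/8.$$
Lemma 9, applied to $F=XG$, gives
$$\sum_{u\in\{0,1\}^m}\frac{\alpha(u)}{q(u)}=c+I$$
for some integer $c$. Put $k=L+m+3$ and
$$W=\sum_u\big\lfloor 2^k\alpha(u)/q(u)\big\rfloor .$$

This integer is a power sum that we can construct in polynomial time. Indeed, for $0\le\alpha<q$,
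$$\lfloor2^k\alpha/q\rfloor=\sum_{i=1}^k\beta_i2^{k-i},\qquad\beta_i=\Big\lfloor \frac{2\,(2^{i-1}\alpha\bmod q)}q\Big\rfloor,$$
and $\beta_i$ is computable by modular exponentiation. So we index the terms of $W$ by the pairs $(u,i)$.

By construction, $|W-2^k(c+I)|\le2^m$. Thus $|W/2^k-c|\le1/4$, and (4) gives $H_k(W)=c$. The power sum $W'=W-2^kH_k(W)$ therefore satisfies $|W'-2^kI|\le2^m$. Dividing by $2^{m+3}$,
$$|W'/2^{m+3}-X|\le 1/8+|2^LI-X|\le1/4.$$
By (4) again, $H_{m+3}(W')$ is a power sum with value exactly $X$. We have used two counting steps.

**Coefficients.** Now let $Y=f_a$, where $f=\sum_i f_iz^i$ has a circuit of size $s$. Put $M=2^s+2$, and compute a power sum for $X=f(2^M)$ as above. For every $b\ge0$,
$$\Big|X/2^{Mb}-\sum_{i\ge b}f_i2^{M(i-b)}\Big|\le2^{-M}\sum_{i<b}|f_i|\le1/4.$$
So $H_{Mb}(X)=\sum_{i\ge b}f_i2^{M(i-b)}$ by (4). Two more counting steps give the power sum
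$$Y=H_{Ma}(X)-2^MH_{M(a+1)}(X).\qquad∎$$

## 5. Signs, bits and zero tests

A *zero test* decides whether a power sum has value $0$.

**Lemma 10.** Suppose we are given a power sum $V$, an integer $L\ge2$ with $|V|\le2^L$, and an index $j$. The sign of $V$ and the parity of $\lfloor V/2^j\rfloor$ can be computed in deterministic polynomial time using counting steps and zero tests. Every tested power sum has absolute value at most $2^{L+2}$.

*Proof.* Write $H_k=H_k(V)$. First test whether $V=0$, and suppose it is not. By (4), $H_0=V\ne0$ and $H_{L+2}=0$.

Bisect the interval $[0,L+2]$, keeping $H_k\neq0$ at the left endpoint and $H_k=0$ at the right endpoint. This requires no monotonicity. After $O(\log L)$ tests we find $k$ with $H_k\ne0$ and $H_{k+1}=0$.

By (3), $|V|/2^{k+1}\le5/8$. So $|H_k|\le5/4+5/8<2$, which means $H_k=\pm1$. By (3) again, $H_k$ is the sign of $V$. A zero test on $H_k-1$ determines it.

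If $j>L$, then $\lfloor V/2^j\rfloor$ is $-1$ for negative $V$ and $0$ otherwise. If $j\le L$, put $V'=V-2^jH_j$. By (3), $|V'|<2^j\le2^L$. So $\lfloor V/2^j\rfloor$ equals $H_j$ if $V'\ge0$, and $H_j-1$ otherwise. Compute the sign of $V'$ as above, and compute $H_j\bmod2$ by a counting step.

All tested values have absolute value at most $2^L+2$. ∎

We now implement the zero test in two ways.

**Lemma 11.** The set of power sums with nonzero value is in $\mathsf{RP}^{\mathsf{PP}}$.

*Proof.* Let $V$ have width at most $w$, and put $\ell=2w+8$. Choose $q$ uniformly from $\{1,\dots,2^\ell\}$ and accept if $V\bmod q\ne0$. A zero value is never accepted.

By (2), a nonzero value has at most $2^{w+1}$ prime divisors. By Chebyshev's bound, there are at least $2^\ell/(2\ell)$ primes up to $2^\ell$. Since $2^{w+1}\le2^\ell/(4\ell)$, a nonzero value is accepted with probability at least $1/(4\ell)$. Repeating $4\ell$ times raises this above $1/2$. ∎

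The deterministic test repeatedly replaces $V$ by the sum of the squares of its signed digits in a huge base. This shortens the number much faster than it enlarges the circuit.

**Theorem 12.** Given a power sum $V$ of size $s$ and an integer $L\ge2$ with $|V|\le2^L$, one can decide whether $V=0$ deterministically in time $s^{O(1)}2^{O(\sqrt{\log L})}$ with a $\mathsf{PP}$ oracle. The time includes writing the queries.

*Proof.* Fix $\lambda=\lceil\sqrt{\log L}\rceil+2$ and $\kappa=2^\lambda$. We maintain a power sum $V$ and a bound $|V|\le2^E$, starting from $E=L$. While $E\ge\kappa^2$, we perform the following round.

**One round.** Put $\ell=\lceil(E+2)/\kappa\rceil$. Apply Lemma 5 for $k=0,\ell,\dots,\kappa\ell$, and define
$$d_i=H_{i\ell}(V)-2^\ell H_{(i+1)\ell}(V)\quad(0\le i<\kappa),\qquad V'=\sum_{i=0}^{\kappa-1}d_i^2.$$
Replace $V$ by $V'$, and replace $E$ by $E'=2\ell+\lambda$.

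**A round preserves the answer.** By (4), $H_0(V)=V$ and $H_{\kappa\ell}(V)=0$. Telescoping gives $V=\sum_id_i2^{i\ell}$, so $V'=0$ implies $V=0$. Conversely, if $V=0$, then every $H_k(V)$ is zero by (4), so $V'=0$.

**There are at most $\lambda$ rounds.** By (3), $|d_i|\le\frac58(1+2^\ell)\le2^\ell$. So $|V'|\le\kappa\,2^{2\ell}=2^{E'}$, as required. Since $E\ge\kappa^2$,
$$E'\le 2E/\kappa+\lambda+3\le4E/\kappa\le 2^{-\sqrt{\log L}}E.$$
Hence the loop ends after at most $\lambda$ rounds.

**The circuits stay small.** Suppose the current power sum has size $S$ and width at most $w$, where $w\ge\lambda+\log L$. The definition of $H_k$ gives
$$d_i=c_{i\ell}-2^\ell c_{(i+1)\ell}+\sum_{i\ell\le e(u)<(i+1)\ell}a(u)2^{e(u)-i\ell}.$$
Thus $d_i$ is a power sum over the old index set together with two extra indices. Expanding the squares writes $V'$ as a power sum indexed by triples $(i,u,u')$, with $u,u'$ in this enlarged set.

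The circuit for $V'$ consists of two copies of the old circuit, a table of the $\kappa+1$ integers $c_{i\ell}$, and arithmetic on $O(w)$-bit integers. Two copies suffice because $i$ is part of the index. So, for an absolute constant $C$, the new width is at most $Cw$ and the new size is at most $2S+\kappa w^C$.

Start with $w_0=s+\lambda+\lceil\log L\rceil$. Throughout the at most $\lambda$ rounds, the width is at most $C^\lambda w_0$, and the size is at most
$$2^\lambda\big(s+\kappa(C^\lambda w_0)^C\big)=s^{O(1)}2^{O(\lambda)}.$$
Each round takes time polynomial in this size and in $\kappa$, including its $\kappa+1$ counting steps.

**The final test.** When the loop ends, $|V|<2^{\kappa^2}$. So $V=0$ exactly when $V\equiv0\pmod{2^{\kappa^2}}$. This modulus has $2^{O(\lambda)}$ bits, and one more counting step decides the congruence within the time bound. ∎

## 6. Lower bounds

**Lemma 13.** SumSign reduces to each of Cost, BitCost, BitParikh and the complement of PosParikh by polynomial-time many-one reductions.

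*Proof.* Let $V$ be a power sum of width at most $w$.

**Removing signs.** Replace each term by $|a(u)|$ terms with coefficient $\pm1$, using $w$ more index bits. Now all coefficients lie in $\{-1,0,1\}$, all exponents are below $E=2^w$, and there are $2^m$ indices for some $m$.

Add $2^E$ to every term. The term becomes one of
$$\sum_{e(u)\le i<E}2^i,\qquad 2^E,\qquad 2^E+2^{e(u)}.$$
In each case its $i$-th bit is computable in polynomial time from $(u,i)$. Put $R=E+m$, so that $|V|<2^R$. Apply Lemma 2 to the pairs $(u,i)$ whose bit is 1, with exponent $i$, and set $z=2$. This gives
$$U:=V+2^R=\sum_{\substack{v\in\{0,1\}^r\\ g\cdot v=\gamma}}2^{e\cdot v},\qquad 0<U<2^{R+1}.\tag{5}$$

**Cost and BitCost.** Choose $D=1+\gamma+\sum_i g_i$, and put
$$A=R+\sum_ie_i,\qquad h=A+r+1-R,\qquad b=\gamma+DA.$$
Let $\Gamma$ be the number of times a self-loop of probability $1/2$ is taken, so that $\Pr(\Gamma=k)=2^{-k-1}$ for $k\ge0$. The chain begins with a fair coin.

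- On heads, it runs such a loop with cost $2$ per iteration and then stops. So $K=2\Gamma$.
- On tails, it pays $2h+1$. It then tosses fair bits $v_1,\dots,v_r$, paying $2(g_i+De_i)$ when $v_i=1$. Finally it runs such a loop with cost $2D$ per iteration and stops. So $K=2h+1+2\big(g\cdot v+D(e\cdot v+\Gamma)\big)$.

Let $\varphi$ express "$x<2h$ or $x=2h+1+2b$".

On heads, $K$ is even, so $\varphi$ holds exactly when $\Gamma<h$. This has probability $1-2^{-h}$.

On tails, both $g\cdot v$ and $\gamma$ lie in $[0,D)$. So $\varphi$ holds exactly when $g\cdot v=\gamma$ and $\Gamma=A-e\cdot v$. By (5), this has probability $2^{-r-1-A}U=2^{-h-R}U$. Therefore
$$P=\tfrac12(1-2^{-h})+\tfrac12\,2^{-h-R}U=\tfrac12+2^{-h-R-1}V.$$
Also $0<P<1$. So $V\ge0$ is equivalent to $P\ge1/2$, and to $\lfloor2P\rfloor$ being odd.

**BitParikh and PosParikh.** Use letters $x_i,y_i,a_i,b_i,c_i$ for $1\le i\le r$, and four more letters $d,d',a_0,b_0$. Put
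$$\mathcal L_i=x_iy_i\,(a_ib_i+b_ia_i)^*(c_id)^*\ +\ y_ix_i\,(a_ib_i)^*(c_id')^*.$$
The language $\mathcal L_1\cdots\mathcal L_r(a_0b_0)^*$ has a DFA $\mathcal A$ of polynomial size, because the next letter always determines the next position in this expression. Define $\mathbf p$ by
$$\mathbf p(x_i)=\mathbf p(y_i)=1,\qquad \mathbf p(a_i)=\mathbf p(b_i)=e_i,\qquad \mathbf p(c_i)=g_i\qquad(1\le i\le r),$$
$$\mathbf p(d)=\gamma,\qquad \mathbf p(d')=\sum_ig_i-\gamma,\qquad \mathbf p(a_0)=\mathbf p(b_0)=R.$$
Here $\mathbf p(d')\ge0$, because $U>0$ implies that $g\cdot v=\gamma$ has a solution.

For an accepted word with Parikh image $\mathbf p$, let $v_i=1$ if it uses the first alternative of $\mathcal L_i$, and let $v_i=0$ otherwise. The constraints on $d$ and $d'$ say exactly that $g\cdot v=\gamma$. Each such $v$ accounts for $2^{e\cdot v}$ words. So $N(\mathcal A,\mathbf p)=U$, and $V\ge0$ exactly when bit $R$ of this number is 1.

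Finally, list the letters other than $a_0,b_0$ as $s_1,\dots,s_k$. Let $\mathcal B$ be a polynomial-size DFA for $s_1^*\cdots s_k^*(a_0b_0+b_0a_0)^*$. Then $N(\mathcal B,\mathbf p)=2^R$. So $V<0$ exactly when $N(\mathcal B,\mathbf p)>N(\mathcal A,\mathbf p)$. ∎

## 7. Proof of Theorem 1, and consequences

**Part (a).** SumSign is $\mathsf{PP}$-hard, already when all exponents are zero. So a SumSign oracle can perform counting steps. It can also perform zero tests, by querying $V$ and $-V$. By Theorem 6, Lemma 10 and (2), it can compute the sign of an integer $X$ given by a circuit, and then any bit of $|X|$. Thus BitSLP reduces to SumSign.

By Lemma 13, SumSign reduces to each of the other four problems. By Lemmas 3 and 4, each of those reduces to BitSLP. So all five are equivalent to SumSign.

**Part (b).** Lemma 3, Theorem 6 and Lemma 10 solve each problem in deterministic polynomial time using counting steps and zero tests. By Lemma 11, this gives membership in $\mathsf P^{\mathsf{RP}^{\mathsf{PP}}}$. The further inclusions are the relativized forms of $\mathsf P^{\mathsf{RP}}\subseteq\mathsf{BPP}\cap\mathsf P^{\mathsf{NP}}$ and $\mathsf{BPP}\subseteq\mathsf{PP}$. Each problem is $\#\mathsf P$-hard under Turing reductions, because SumSign is.

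For the last assertion, we use Krentel's theorem [Kre]: deciding whether a Boolean formula $\psi$ is satisfiable and its largest satisfying assignment, read as an integer, is odd is many-one complete for $\mathsf P^{\mathsf{NP}}$. This property is equivalent to
$$-1+\sum_{u\models\psi}(-1)^{u+1}2^u\ge0,$$
which is an instance of SumSign. By Lemmas 13, 3 and 4, SumSign many-one reduces to each of the five problems or to its complement. Since $\mathsf{PP}$ is closed under complement, membership of any of them in $\mathsf{PP}$ implies $\mathsf P^{\mathsf{NP}}\subseteq\mathsf{PP}$.

**Part (c).** Run the same algorithm, using Theorem 12 for the zero tests. There are polynomially many tests, each on a power sum of size $n^{O(1)}$ and absolute value at most $2^{L+2}$. Here $L$ comes from Lemma 3, or $L=2^n$ for BitSLP and PosSLP. The total time is $n^{O(1)}2^{O(\sqrt{\log L})}$. In every case $\log L=O(n)$, and for Cost $\log L=O(\log n+\log B)$. ∎

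### The remaining gap

The proof shows that any one of the five problems lies in $\mathsf P^{\mathsf{PP}}$ if and only if the zero test for power sums does. If an unresolved carry is acceptable, no zero test is needed.

**Corollary 14.** Given a cost chain, a cost formula, $j$ in binary and $m$ in unary, one can compute in deterministic polynomial time with a $\mathsf{PP}$ oracle a rational $\xi$ such that $2^jP-\xi$ is within $2^{-m}$ of an integer.

*Proof.* Construct $Y'$ and $k$ as in (1), with $j+m+1$ in place of $j$. Convert $Y'$ to a power sum by Theorem 6. By (1) and (3), $|H_k(Y')-2^{j+m+1}P|<2$. Output $\xi=(H_k(Y')\bmod2^{m+1})/2^{m+1}$. ∎

### Vector costs

Lemma 3 was proved for costs in $\mathbb N^d$, with $d$ part of the input. The event may be any subset of $\{0,\dots,B\}^d$ given by a Boolean circuit, or the complement of such a set. Theorem 1 and Corollary 14 therefore hold in this generality.
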